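# PARAEXPONENTIALS, SHARP MUCKENHOUPT EXPONENTS, AND SPECTRA OF PARAPRODUCTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine how the $\lambda$-operation $\omega\mapsto\omega_\lambda$ acts on the dyadic doubling reverse Hölder and Muckenhoupt classes. For each $p>1$, the set of $\lambda\in[-1,1]$ with $\omega_\lambda\notin\mathbf{RH}_p^d$ can be any closed set that omits $0$. For $0<\lambda<1$ the class $\mathbf A_p^d$ is mapped into $\mathbf A_q^d$, where $\sqrt q=1-\lambda+\lambda\sqrt p$, and this $q$ is best possible. As an application, we show that spectra of dyadic paraproducts are connected, and we characterize those that contain a neighborhood of the origin.

## 1. Introduction

Fefferman, Kenig and Pipher [FKP] showed that the dyadic doubling $A_\infty$ weights of mean one on $J=[0,1)$ are exactly the *paraexponentials* $\omega=\prod_I(1+b_Ih_I)$. Here $I$ runs over the dyadic subintervals of $J$, the $h_I$ are the Haar functions, and $b=\sum b_Ih_I$ is a real function in $\mathbf{BMO}^d$ with $\sup_I\|b_Ih_I\|_\infty<1$. For $-1\le\lambda\le1$, the *$\lambda$-operation* replaces $\omega$ by

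$$\omega_\lambda=\prod_I(1+\lambda b_Ih_I).\tag{1.1}$$

Pereyra and Ward [PW] proved that for each $p>1$ there are a weight $\omega\in\mathbf{RH}_p^d$ and some $\lambda\in(0,1)$ with $\omega_\lambda\notin\mathbf{RH}_p^d$. They also proved that $\mathbf A_p^d$ is preserved for $0\le\lambda\le1$.

**Question:** On which sets of $\lambda$'s can the reverse Hölder condition fail, and what are the best exponents that survive the $\lambda$-operation?

Our first two theorems give the answers.

**Theorem 1.1.** *Let $1<p<\infty$ and $F\subset[-1,1]$. There is a weight $\omega\in\mathbf A_\infty^d$ such that*

$$\{\lambda\in[-1,1]:\ \omega_\lambda\notin\mathbf{RH}_p^d\}=F\tag{1.2}$$

*if and only if $F$ is closed and $0\notin F$. If in addition $1\notin F$, then $\omega$ can be chosen in $\mathbf{RH}_\infty^d$.*

The theorem of [PW] says that *some* set $F$ that meets $(0,1)$ and omits $1$ occurs. Examples with negative $\lambda$ are due to Pereyra [P]. Another result of Pereyra, quoted in [PW], gives for each $\omega\in\mathbf{RH}_p^d$ a $q>1$ such that every $\omega_\lambda$ lies in $\mathbf{RH}_q^d$. Theorem 1.1 shows that this $q$ must depend on the weight. Indeed, for every $\lambda\in[-1,1)\setminus\{0\}$ and every $q>1$, some weight belonging to all the reverse Hölder classes has $\omega_\lambda\notin\mathbf{RH}_q^d$.

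**Theorem 1.2.** *Let $1\le p<\infty$, $0<\lambda<1$, and $q=(1-\lambda+\lambda\sqrt p\,)^2$. If $\omega\in\mathbf A_p^d$, then $\omega_\lambda\in\mathbf A_q^d$. If $1\le r<q$, there is $\omega\in\mathbf A_p^d$ with $\omega_\lambda\notin\mathbf A_r^d$.*

The exponent obtained in [PW] is $p$, and $q<p$ whenever $p>1$. The proof splits off a supermartingale and applies Hölder's inequality. This device, and the role of $\sqrt p-1$, are familiar for continuous exponential martingales; see [K]. The point here is that dyadic jumps, however large, cost nothing.

The $\lambda$-operation governs the resolvent of the dyadic paraproduct

$$\pi_bf=\sum_I m_If\,b_Ih_I,$$

where $m_If$ is the mean of $f$ on $I$. For complex $b\in\mathbf{BMO}^d$ and $1<p<\infty$, this operator is bounded on $L^p_o=\{f\in L^p(J):\int f=0\}$. We write $\sigma_p(b)$ for its spectrum there. For $b$ and $\lambda$ as in (1.1), Pereyra [P] proved that $\mathrm{Id}-\lambda\pi_b$ is invertible exactly when $\omega_\lambda\in\mathbf{RH}_p^d$. So the examples of [PW] show that $\sigma_p(b)$ need not be star-shaped about $0$. By contrast, the analytic paraproducts $f\mapsto\int_0^zfg'$ on Hardy spaces always have star-shaped spectra [LM].

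**Question:** Which compact sets are spectra of dyadic paraproducts?

**Theorem 1.3.** *For each $b\in\mathbf{BMO}^d$ there is a subharmonic function $\theta_b:\mathbb C\to[0,\infty)$ such that, for all $\lambda\in\mathbb C$ and $1<p<\infty$, the operator $\mathrm{Id}-\lambda\pi_b$ is invertible on $L^p_o$ if and only if $\theta_b(\lambda)<1/p$. The spectrum $\sigma_p(b)$ is connected and contains $0$.*

The link between invertibility and reverse Hölder inequalities is not new. Besides [P], see [CKS, DT, Ja] for martingale counterparts. What we add is subharmonicity, in the spirit of the theorem of Craig and Simon on Lyapunov exponents [CS], together with the following two converses. For a compact set $\Sigma\subset\mathbb C$ put

$$\Omega(\Sigma)=\{\lambda\in\mathbb C:\ \lambda w\ne1\text{ for all }w\in\Sigma\}.$$

**Theorem 1.4.** *Let $\Sigma$ be a compact set with $0$ in its interior. The following are equivalent.*

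(a) *$\Sigma=\sigma_p(b)$ for some $p\in(1,\infty)$ and some $b\in\mathbf{BMO}^d$.*

(b) *For every sufficiently large $p$ there is $b\in\mathbf{BMO}^d$ with $\Sigma=\sigma_p(b)$.*

(c) *$\Omega(\Sigma)=\{u<0\}$ for some subharmonic function $u$ on $\mathbb C$.*

*If $\Sigma=-\Sigma$, then in* (b) *one may take every $p\in(1,\infty)$.*

**Theorem 1.5.** *Let $1<p<\infty$ and $r>0$, and let $\Gamma$ be any compact connected set containing $0$. Then $\{w:\operatorname{dist}(w,\Gamma)\le r\}=\sigma_p(b)$ for some $b\in\mathbf{BMO}^d$.*

In particular, the closure of any bounded $C^2$ domain containing $0$ is a spectrum for every $p$. Also, for each $p$, the Hausdorff limits of spectra are exactly the compact connected sets containing $0$. The symbols in the last two theorems are complex-valued. We do not characterize the spectra that have $0$ on their boundary, nor decide whether (c) always suffices for small $p$.

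Section 2 constructs $\theta_b$ and develops a method for prescribing it. Theorem 1.2 is proved in Section 3, Theorem 1.1 in Section 4, and the results on spectra in Section 5. The letter $C$ stands for constants whose values are unimportant.

## 2. Preliminaries

This section fixes notation, introduces the critical exponent $\theta_b$, and describes the blocks from which all our examples are built. It ends with the two-point inequality behind Theorem 1.2.

Let $\mathcal D(I)$ be the family of dyadic subintervals of $I$, including $I$, and let $\mathcal D=\mathcal D(J)$. The parent of $K$ is $\widetilde K$, and $M$ is the dyadic maximal operator. The function $h_I$ equals $|I|^{-1/2}$ on the right half of $I$, $-|I|^{-1/2}$ on the left half, and $0$ elsewhere. A function $b=\sum b_Ih_I$ is in $\mathbf{BMO}^d$ when

$$\|b\|^2=\sup_{I\in\mathcal D}\frac1{|I|}\sum_{K\in\mathcal D(I)}|b_K|^2<\infty .$$

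Let $d_K$ be the value of $b_{\widetilde K}h_{\widetilde K}$ on $K$. Then $|d_K|\le\|b\|$, and the two halves of an interval carry opposite values of $d$. For $K\in\mathcal D(I)$, $x\in I$ and $\lambda\in\mathbb C$, set

$$W_{I,K}(\lambda)=\prod_{K\subseteq L\subsetneq I}(1+\lambda d_L),\qquad W_I^*(\lambda,x)=\sup_{x\in K\in\mathcal D(I)}|W_{I,K}(\lambda)|.$$

We have $W_{I,I}=1$ and $W_{I,K}W_{K,L}=W_{I,L}$.

### 2.1. Dyadic weights

All weights have mean one on $J$. As in [PW], every class includes the doubling condition $m_{\widetilde I}\omega\le Cm_I\omega$. For $1<p<\infty$, the classes are defined by the following further conditions, uniformly in $I\in\mathcal D$:

- $\mathbf{RH}_p^d$: $m_I(\omega^p)\le C(m_I\omega)^p$.
- $\mathbf{RH}_\infty^d$: $\omega\le Cm_I\omega$ a.e. on $I$.
- $\mathbf A_p^d$: $m_I\omega\,\big(m_I(\omega^{-1/(p-1)})\big)^{p-1}\le C$.
- $\mathbf A_1^d$: $m_I\omega\le C\omega$ a.e. on $I$.

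The best constants in the last two conditions are denoted $[\omega]_p$ and $[\omega]_1$. Finally, $\mathbf A_\infty^d=\bigcup_p\mathbf A_p^d$.

**Theorem 2.1 (Fefferman, Kenig, Pipher).** *The weights in $\mathbf A_\infty^d$ are exactly the products $\prod(1+b_Ih_I)$ with $b\in\mathbf{BMO}^d$ real and $\sup|d_K|<1$. The partial products converge a.e. and in $L^1$.*

For such $b$ and $-1\le\lambda\le1$, it follows that $\omega_\lambda\in\mathbf A_\infty^d$ and

$$W_{I,K}(\lambda)=m_K\omega_\lambda/m_I\omega_\lambda.\tag{2.1}$$

### 2.2. The critical exponent

Let $b\in\mathbf{BMO}^d$ be complex and $0<p<\infty$. We say that $R_p(\lambda)$ holds if $\sup_Im_I\big(W_I^*(\lambda,\cdot)^p\big)<\infty$. Define

$$\theta_b(\lambda)=\inf\{1/p:\ R_p(\lambda)\text{ holds}\}.$$

In the setting of (2.1), with $p>1$, the maximal theorem and Lebesgue differentiation give

$$\omega_\lambda\in\mathbf{RH}_p^d\iff R_p(\lambda).\tag{2.2}$$

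**Lemma 2.2.** *Given $R,\varepsilon>0$, there is $A\ge1$ with the following property. Every $I\in\mathcal D$ has a subset $G$ with $|G|\ge(1-\varepsilon)|I|$ such that $|W_{I,K}(\lambda)|+|W_{I,K}'(\lambda)|\le A$ whenever $|\lambda|\le R$ and $K\in\mathcal D(I)$ meets $G$.*

**Proof:** Let $G$ be the set of $x\in I$ at which both

$$\sum_{x\in L\subsetneq I}|d_L|^2\qquad\text{and}\qquad\sup_{x\in K\in\mathcal D(I)}\Big|\sum_{K\subseteq L\subsetneq I}d_L\Big|^2$$

are at most $2\|b\|^2/\varepsilon$. The inequalities of Chebyshev and Doob give $|G|\ge(1-\varepsilon)|I|$. Since $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$, the polynomials in question are uniformly bounded on $|\lambda|\le R+1$. Cauchy's estimate then bounds their derivatives. $\square$

**Proposition 2.3.** *The function $\theta_b$ is finite and subharmonic on $\mathbb C$, and $\theta_b(0)=0$. Condition $R_p(\lambda)$ holds if and only if $\theta_b(\lambda)<1/p$.*

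**Proof:** Clearly $\theta_b(0)=0$. We work in a disc $|\lambda|<R$. Put $B=1+R\|b\|$ and

$$N_\lambda(t)=\sup_I\frac{|\{x\in I:W_I^*(\lambda,x)>t\}|}{|I|},\qquad t\ge1.$$

*Step 1: a criterion.* A maximal $K\in\mathcal D(I)$ with $|W_{I,K}|>t$ has $|W_{I,K}|\le Bt$. Hence $N_\lambda(Bts)\le N_\lambda(t)N_\lambda(s)$, and so $N_\lambda((Bt)^n)\le N_\lambda(t)^n$. Summing a geometric series gives

$$(Bt)^pN_\lambda(t)<1\ \text{ for some }t\ge1\quad\Longrightarrow\quad R_p(\lambda).\tag{2.3}$$

By Lemma 2.2 there is $t$ with $N_\lambda(t)\le1/2$ throughout the disc. So for some small $p$, condition $R_p(\lambda)$ holds with a constant that is uniform in the disc.

*Step 2: self-improvement.* This is a form of Gehring's lemma. Assume $R_p(\lambda)$ and fix $I$. Let $\mathcal S_0=\{I\}$. Let $\mathcal S_{n+1}$ consist of the maximal $K\in\mathcal D(S)$ with $|W_{S,K}|>2$, as $S$ runs over $\mathcal S_n$. Put

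$$a_n=|I|^{-1}\sum_{S\in\mathcal S_n}|W_{I,S}|^p|S|.$$

The products at least double from one generation to the next. Thus, for $S\in\mathcal S_n$,

$$\sum_{j\ge n}\ \sum_{S'\in\mathcal S_j,\ S'\subseteq S}|W_{S,S'}|^p\chi_{S'}\le(1-2^{-p})^{-1}(W_S^*)^p\quad\text{on }S.$$

Integration gives $\sum_{j\ge n}a_j\le Ca_n$. Since $a_0=1$, it follows that $a_n\le C(1-1/C)^n$.

We have $|W_{I,S}|\le(2B)^n$ for $S\in\mathcal S_n$. Also $|W_{I,K}|\le2|W_{I,S}|$ when $S$ is the smallest stopping interval containing $K$. Therefore

$$m_I\big((W_I^*)^{p+\varepsilon}\big)\le2^{p+\varepsilon}\sum_n(2B)^{n\varepsilon}a_n\le C$$

for small $\varepsilon>0$, uniformly in $I$. So $R_p(\lambda)$ implies $\theta_b(\lambda)<1/p$. The converse is Hölder's inequality.

*Step 3: upper semicontinuity.* Suppose $\theta_b(\lambda)<1/p$. Then $t^pN_\lambda(t)\to0$, so we can choose $t\ge1$ and $\varepsilon>0$ with $(2Bt)^p(N_\lambda(t)+\varepsilon)<1$. By Lemma 2.2, $N_\zeta(2t)\le N_\lambda(t)+\varepsilon$ for all $\zeta$ near $\lambda$. By (2.3) and Step 2, $\theta_b(\zeta)<1/p$ for these $\zeta$.

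*Step 4: the sub-mean inequality.* For integers $h\ge1$ let

$$\Theta_h(\lambda)=\frac1h\sup\Big\{\frac1{|E|}\int_E\log W_I^*(\lambda,x)\,dx:\ I\in\mathcal D,\ E\subset I,\ |E|\ge e^{-h}|I|\Big\}.$$

Truncating $W_I^*$ to finitely many generations exhibits $\Theta_h$ as a supremum of continuous subharmonic functions. So $\Theta_h$ is Borel and satisfies the sub-mean inequality on circles.

If $R_p(\lambda)$ holds, Jensen's inequality gives $\Theta_h(\lambda)\le(h+C)/(ph)$. Thus $\limsup_h\Theta_h\le\theta_b$, and by Step 1 the $\Theta_h$ are uniformly bounded in the disc.

Conversely, suppose $\Theta_h(\lambda)<s$ for all large $h$. Testing on $E=\{W_I^*>e^{sh}\}$ shows that $N_\lambda(e^{sh})\le e^{-h}$. Then (2.3) gives $R_p(\lambda)$ for every $p<1/s$. Hence $\theta_b=\limsup_h\Theta_h$, and Fatou's lemma gives the sub-mean inequality for $\theta_b$. $\square$

### 2.3. Blocks

The examples of [PW] repeat a finite pattern along one chain of nested intervals. We continue along many chains at once, chosen so that they all carry the same polynomial in $\lambda$.

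For $z\in\mathbb C^n$ let $P_z(\lambda)=\prod_{i=1}^n(1+\lambda z_i)$. Call a sign vector $\epsilon\in\{\pm1\}^n$ *admissible* if $P_{(\epsilon_1z_1,\dots,\epsilon_nz_n)}=P_z$. A *block* of length $n$ is a pair $\xi=(z,H)$, with $H>0$, for which at least $2^ne^{-H}$ sign vectors are admissible. We write $P_\xi=P_z$ and $H_\xi=H$.

Let $X=X(n,\Lambda)$ be the set of blocks of length $n$ with $|z_i|\le\Lambda$ and $1/\Lambda\le H\le\Lambda$. This set is compact. Indeed, along a subsequence the set of admissible sign vectors is constant, and these vectors remain admissible in the limit.

Our basic blocks are binomial. For $s,t\in(-1,1)$ put

$$\ell(s,t)=\tfrac{1+t}2\log(1+s)+\tfrac{1-t}2\log(1-s).$$

Then $\partial_s\ell=(t-s)/(1-s^2)$, and $0<\ell(t,t)\le t^2$ for $t\neq0$. Suppose $z$ has $k=n(1+t)/2$ entries equal to $\beta$ and $n-k$ entries equal to $-\beta$. At least $\binom nk$ sign vectors are admissible. The binomial distribution with parameters $n$ and $k/n$ has its mode at $k$, so $\binom nk2^{-n}e^{n\ell(t,t)}\ge1/(n+1)$. Hence $(z,H)$ is a block whenever

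$$H\ge n\,\ell(t,t)+\log(n+1).\tag{2.4}$$

To *run* a block $(z,H)$ on $S\in\mathcal D$, set $b_K=z_i|K|^{1/2}$ for all $K\in\mathcal D(S)$ with $|K|=2^{1-i}|S|$, $1\le i\le n$. The intervals $K\in\mathcal D(S)$ of length $2^{-n}|S|$ with $W_{S,K}=P_z$ then have total length at least $e^{-H}|S|$. Choose at most countably many disjoint dyadic subintervals of these, of total length exactly $e^{-H}|S|$. Call them the *survivors*.

To run a sequence $\xi_1,\xi_2,\dots$ in $X$ on $S$, run $\xi_1$ on $S$, then $\xi_2$ on each survivor, and so on. Given at most countably many sequences in $X$, run them on disjoint dyadic intervals, and set all unassigned coefficients equal to zero. We say that the resulting $b$ is *built* from these sequences. An interval on which a block is run is a *site*. Two facts will be used repeatedly.

(i) Suppose $\xi_{j+1}$ is run on the site $S$. The $k$th generation survivors $S'\subseteq S$ have total length $|S|\prod_{l=j+1}^{j+k}e^{-H_{\xi_l}}$, and they satisfy $W_{S,S'}=\prod_{l=j+1}^{j+k}P_{\xi_l}$.

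(ii) Suppose $K\in\mathcal D(I)$ and no site lies strictly between $K$ and $I$. Then at most $n$ of the numbers $d_L$, $K\subseteq L\subsetneq I$, are nonzero. Indeed, such a number comes from a run on a site containing $I$, which forces $|L|\ge2^{-n}|I|$.

The points of a site $S$ that survive exactly $k$ runs have measure at most $e^{-k/\Lambda}|S|$. At such a point, $\sum_{x\in L\subsetneq S}|d_L|^2\le(k+1)n\Lambda^2$. So the estimate defining $\mathbf{BMO}^d$ holds on sites. Using (ii) and the maximal sites contained in $I$, it extends to every $I\in\mathcal D$. Thus $b\in\mathbf{BMO}^d$.

For the same reason, it suffices to test $R_p(\lambda)$ on sites. For $S$ as in (i), the two facts give

$$\sup_k\Pi_{j,k}\le m_S\big((W_S^*)^p\big)\le C\sum_{k\ge0}\Pi_{j,k},\qquad\Pi_{j,k}=\prod_{l=j+1}^{j+k}|P_{\xi_l}(\lambda)|^pe^{-H_{\xi_l}}.\tag{2.5}$$

The next lemma is a uniform version of the existence theorem for well distributed sequences [BH].

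**Lemma 2.4.** *One can assign to each probability measure $\mu$ on $X$ a sequence $(\xi^\mu_l)$ in $X$ so that, for every $f\in C(X)$,*

$$\frac1k\sum_{l=j+1}^{j+k}f(\xi_l^\mu)\longrightarrow\int f\,d\mu\qquad(k\to\infty),$$

*uniformly in $j$ and $\mu$. Point masses may be assigned constant sequences.*

**Proof:** Let $\psi$ map the Cantor set continuously onto $X$. Lift $\mu$ to the Cantor set by the Borel section $\xi\mapsto\min\psi^{-1}(\xi)$. The lift is the image of Lebesgue measure under a nondecreasing map $q_\mu$ from $(0,1)$ to the Cantor set. Put $\xi_l^\mu=\psi(q_\mu(l\sqrt2\bmod1))$.

Approximate $f\circ\psi$ within $\varepsilon$ by a step function $s$ with $N$ steps. For every $\mu$, the function $s\circ q_\mu$ has at most $N$ steps and is bounded by $\|s\|_\infty$. The discrepancy of $\{l\sqrt2\bmod1:j<l\le j+k\}$ with respect to arcs is independent of $j$ and tends to zero as $k\to\infty$. This proves the lemma. $\square$

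**Proposition 2.5.** *Let $\mathcal M$ be a nonempty weak-star compact set of probability measures on $X$, and put*

$$\phi_\mu(\lambda)=\frac{\int\log|P_\xi(\lambda)|\,d\mu(\xi)}{\int H_\xi\,d\mu(\xi)}.$$

*Let $b$ be built from the sequences $(\xi_l^\mu)$, where $\mu$ runs over a countable dense subset of $\mathcal M$. Then*

$$\theta_b(\lambda)=\max\Big\{0,\ \sup_{\mu\in\mathcal M}\phi_\mu(\lambda)\Big\}\qquad\text{for every }\lambda\in\mathbb C.$$

**Proof:** Fix $\lambda$, and let $1/p$ exceed the right side. Put $f_\eta(\xi)=p\log(|P_\xi(\lambda)|+\eta)-H_\xi$. The open sets $\{\mu:\int f_\eta\,d\mu<-\eta\}$ increase as $\eta\downarrow0$, and by monotone convergence they cover $\mathcal M$. So one of them contains $\mathcal M$. Lemma 2.4 now gives $\Pi_{j,k}\le Ce^{-k\eta/2}$, uniformly in $j$ and $\mu$. By (2.5), $R_p(\lambda)$ holds. This proves the upper bound for $\theta_b$.

For the lower bound, take $\mu$ in the dense subset. The first inequality in (2.5) gives

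$$\limsup_{k\to\infty}\frac{\sum_{l\le k}\log|P_{\xi_l^\mu}(\zeta)|}{\sum_{l\le k}H_{\xi_l^\mu}}\le\theta_b(\zeta)\qquad\text{for all }\zeta\in\mathbb C.$$

The quotients are uniformly bounded above on the circle $|\zeta-\lambda|=r$. The mean of $\log|P_\xi|$ on that circle is

$$f(\xi)=\sum_i\log\max\{|1+\lambda z_i|,\ r|z_i|\},$$

which is continuous in $\xi$. By Fatou's lemma and Lemma 2.4,

$$\frac1{2\pi}\int_0^{2\pi}\theta_b(\lambda+re^{is})\,ds\ge\frac{\int f\,d\mu}{\int H_\xi\,d\mu}.$$

By density this holds for all $\mu\in\mathcal M$, and the right side is at least $\phi_\mu(\lambda)$. Letting $r\to0$ and using upper semicontinuity, we get $\theta_b(\lambda)\ge\phi_\mu(\lambda)$. $\square$

### 2.4. A two-point inequality

**Lemma 2.6.** *Let $0<\lambda<1$, $\lambda^2<A<\lambda$, and $B=(\lambda-A)^2/(A-\lambda^2)$. Put $g(x)=A\log(1+x)-\log(1+\lambda x)$. Then*

$$\tfrac12\big(e^{g(x)/B}+e^{g(-x)/B}\big)\le1\qquad\text{for }0\le x<1.$$

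**Proof:** Since $(1+x)^A\le(1+x)^\lambda\le1+\lambda x$, we have $g(x)\le0$. So we may assume $g(-x)>g(x)$. Let $u=\frac12(g(x)+g(-x))$ and $v=\frac12(g(-x)-g(x))>0$. As $A>\lambda^k$ for all $k\ge2$,

$$u=-\sum_{k\ge2\text{ even}}\frac{(A-\lambda^k)x^k}k\le-\frac{(A-\lambda^2)x^2}2,\qquad v=-\sum_{k\text{ odd}}\frac{(A-\lambda^k)x^k}k\le(\lambda-A)x.$$

Therefore $e^{u/B}\cosh(v/B)\le\exp\big(u/B+v^2/(2B^2)\big)\le1$. $\square$

## 3. The sharp exponent for $\mathbf A_p^d$ weights

We prove Theorem 1.2 with a bound on the constant.

**Theorem 3.1.** *Let $1\le p<\infty$, $0<\lambda<1$, and $\sqrt q=1-\lambda+\lambda\sqrt p$. Every $\omega\in\mathbf A_p^d$ satisfies*

$$[\omega_\lambda]_q\le[\omega]_p^{\lambda\sqrt{q/p}}.$$

*For each $1\le r<q$ there is $\omega\in\mathbf A_p^d$ with $\omega_\lambda\notin\mathbf A_r^d$.*

**Proof:** The weight $\omega_\lambda$ is doubling by Theorem 2.1. Fix $I\in\mathcal D$, and on $I$ write

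$$U_\lambda=\frac{\omega_\lambda}{m_I\omega_\lambda}=\prod_{K\in\mathcal D(I)}(1+\lambda b_Kh_K).$$

**Case $p=1$:** The inequality $1+\lambda x\ge(1+x)^\lambda$, for $x>-1$, gives $U_\lambda\ge U_1^\lambda\ge[\omega]_1^{-\lambda}$.

**Case $1<p<\infty$:** In Lemma 2.6 take

$$A=\lambda^2+\frac{\lambda(1-\lambda)}{\sqrt p}=\lambda\sqrt{q/p},\qquad\text{so that}\qquad B=\frac{\lambda(1-\lambda)(\sqrt p-1)^2}{\sqrt p}.$$

We have $\lambda(\sqrt p-1)=\sqrt q-1$ and $(1-\lambda)(\sqrt p-1)=\sqrt p-\sqrt q$. Hence

$$A(p-1)+B=\frac{\sqrt q-1}{\sqrt p}\Big(\sqrt q(\sqrt p+1)+\sqrt p-\sqrt q\Big)=q-1.\tag{3.1}$$

Let $Z=(U_1^A/U_\lambda)^{1/B}$. By Lemma 2.6, the partial products of $Z$, taken generation by generation, form a positive supermartingale starting at $1$. So $m_IZ\le1$ by Fatou's lemma. Now

$$U_\lambda^{-1/(q-1)}=Z^{B/(q-1)}\big(U_1^{-1/(p-1)}\big)^{A(p-1)/(q-1)}.$$

By (3.1) and Hölder's inequality,

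$$\big(m_I(U_\lambda^{-1/(q-1)})\big)^{q-1}\le(m_IZ)^B\big(m_I(U_1^{-1/(p-1)})\big)^{A(p-1)}\le[\omega]_p^A.$$

**Sharpness:** We may assume $p>1$ and $r>1$. Choose $0<c<\sqrt p-1$ with $(1+c\lambda)^2>r$. Let $t>0$ be a small rational number, and let $n$ be such that $n(1+t)/2$ is an integer. Take the binomial block with $\beta=-ct$ and with equality in (2.4). Its polynomial satisfies $\log P(\zeta)=n\,\ell(-ct\zeta,t)$ for $\zeta\in[0,1]$. Let $b$ be built from the constant sequence of this block, and let $\omega$ be its paraexponential.

The points of a site $S$ that survive exactly $k$ runs have measure $(1-e^{-H})e^{-kH}|S|$. At these points, $\omega_\zeta/m_S\omega_\zeta$ is comparable to $P(\zeta)^k$, uniformly in $k$ and $S$. By (ii), the $\mathbf A_s^d$ condition need only be tested on sites. So for $s>1$,

$$\omega_\zeta\in\mathbf A_s^d\iff P(\zeta)^{-1/(s-1)}e^{-H}<1\iff s>\rho(\zeta):=1-\frac{\log P(\zeta)}H .$$

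Let $n\to\infty$ and then $t\to0$. Since $\ell(s,t)=st-s^2/2+O(|s|^3)$, we get

$$\rho(\zeta)\longrightarrow1-\frac{\ell(-ct\zeta,t)}{\ell(t,t)}\longrightarrow(1+c\zeta)^2.$$

We can therefore fix $t$ and $n$ so that $\rho(1)<p$ and $\rho(\lambda)>r$. Then $\omega\in\mathbf A_p^d$ and $\omega_\lambda\notin\mathbf A_r^d$. $\square$

## 4. Examples with prescribed failure of $\mathbf{RH}_p^d$

By (2.2) and Proposition 2.3, the left side of (1.2) equals $\{\lambda\in[-1,1]:\theta_b(\lambda)\ge1/p\}$. This set is closed and omits $0$. The following result completes the proof of Theorem 1.1.

**Theorem 4.1.** *Let $1<p<\infty$, and let $F\subset[-1,1]\setminus\{0\}$ be compact. Then (1.2) holds for some $\omega\in\mathbf A_\infty^d$, which can be taken in $\mathbf{RH}_\infty^d$ when $1\notin F$.*

**Proof:** If $F$ is empty, take $\omega=1$. Otherwise we construct, for each $a\in F$, a block whose function $\phi$ reaches the level $1/p$ at $a$ and nowhere else in $[-1,1]$.

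Fix a rational $t$ with $0<t\le\frac14\min_{a\in F}|a|$. Let $n$ be large and such that $k=n(1+t)/2$ is an integer. Put

$$\gamma=0\ \text{ if }1\in F,\qquad\gamma=1-2^{-n}\ \text{ if }1\notin F.$$

In both cases $1-\gamma a$ lies between two positive constants independent of $n$ and of $a\in F$.

The function $s\mapsto s(t-s)/(1-s^2)$ has a simple zero at $s=t$. By the inverse function theorem, for large $n$ the equation

$$\frac{s(t-s)}{1-s^2}=\frac{\gamma a}{n(1-\gamma a)}\tag{4.1}$$

has a solution $s_a$ that is continuous in $a\in F$ and satisfies $s_a=t+O(1/n)$ uniformly. Let $\beta_a=s_a/a$. For large $n$ we have $0<|\beta_a|\le1/2$.

Let $z_a\in\mathbb R^{n+1}$ have $k$ entries $\beta_a$, then $n-k$ entries $-\beta_a$, and one entry $-\gamma$. Its polynomial $P_a$ is positive on $[-1,1]$, and

$$\log P_a(\lambda)=n\,\ell(\lambda\beta_a,t)+\log(1-\gamma\lambda).$$

This function is strictly concave. Its derivative at $\lambda=a$ is

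$$\frac na\cdot\frac{s_a(t-s_a)}{1-s_a^2}-\frac\gamma{1-\gamma a},$$

which vanishes by (4.1). So $a$ is the unique maximum point of $P_a$ on $[-1,1]$. Define

$$H_a=p\log P_a(a)=p\,n\,\ell(t,t)+O(1).$$

Since $p>1$ and $\ell(t,t)>0$, we can fix $n$ so large that

$$H_a\ge n\,\ell(t,t)+\log(n+1)+\log2\qquad\text{for all }a\in F.$$

The last entry of $z_a$ at most halves the proportion of admissible sign vectors. So (2.4) shows that $\xi_a=(z_a,H_a)$ is a block.

The map $a\mapsto\xi_a$ is continuous. Hence the point masses at the $\xi_a$ form a compact set $\mathcal M$ of measures on some $X(n+1,\Lambda)$. Let $b$ be given by Proposition 2.5, using constant sequences. It is real, and $|d_K|\le\max\{1/2,\gamma\}<1$. By Theorem 2.1 its paraexponential $\omega$ is in $\mathbf A_\infty^d$. For $\lambda\in[-1,1]$,

$$\theta_b(\lambda)=\frac1p\max\Big\{0,\ \max_{a\in F}\frac{\log P_a(\lambda)}{\log P_a(a)}\Big\}.$$

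This equals $1/p$ for $\lambda\in F$ and is strictly smaller for $\lambda\notin F$. Thus (1.2) holds.

Finally suppose $1\notin F$. Then $P_a(1)\le(3/2)^n2^{-n}\le1$ for all $a\in F$. Given $K\in\mathcal D(I)$, split $W_{I,K}$ at the largest and the smallest site between $K$ and $I$, if there are any. By (i) and (ii), $W_{I,K}(1)$ is a power of some $P_a(1)$ times at most $2(n+1)$ factors from $(0,2)$. Hence $m_K\omega\le4^{n+1}m_I\omega$. Lebesgue differentiation gives $\omega\in\mathbf{RH}_\infty^d$. $\square$

## 5. Spectra of paraproducts

We first need Pereyra's criterion for complex coefficients, with no restriction on their size. The proof below is a sparse domination argument in the style of [L].

**Proposition 5.1.** *Let $b\in\mathbf{BMO}^d$, $\lambda\in\mathbb C$, and $1<p<\infty$. Then $\mathrm{Id}-\lambda\pi_b$ is invertible on $L^p_o$ if and only if $R_p(\lambda)$ holds.*

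**Proof:** Write $f_K=m_Kf$ and $g_K=m_Kg$. For $f,g\in L^p_o$, the equation $f-\lambda\pi_bf=g$ is equivalent to

$$f_J=0,\qquad f_K=(1+\lambda d_K)f_{\widetilde K}+g_K-g_{\widetilde K}.\tag{5.1}$$

In particular the operator is injective.

($\Rightarrow$) Let $I\ne J$ have sibling $I'$, and take $g=\chi_I-\chi_{I'}$. Then $f_K=W_{I,K}$ for $K\in\mathcal D(I)$. So $\int_I(W_I^*)^p\le\|Mf\|_p^p\le C|I|$. The estimate for $J$ follows from those for its two halves.

($\Leftarrow$) Given $g\in L^p_o$, the recursion (5.1) defines a dyadic martingale $(f_K)$. It suffices to show that $f^*(x)=\sup_{K\ni x}|f_K|$ is in $L^p$, for then the martingale converges in $L^p$ to a solution. For $K\in\mathcal D(S)$ let $v_{S,K}=f_K-W_{S,K}f_S$. These numbers obey the same recursion, with $v_{S,S}=0$.

**Claim:** *There is $A$, independent of $g$ and $S$, such that the maximal intervals $K\in\mathcal D(S)$ with $|v_{S,K}|+m_K|g|>A\,m_S|g|$ cover at most half of $S$.*

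If $g=0$ on $S$ there are no such intervals, so assume $m_S|g|=1$. Regard $S$ as a probability space with its dyadic filtration. Write $v_k,g_k,d_k$ for the values of $v_{S,K},g_K,d_K$ in generation $k$. The process $V_k=\sum_{j=1}^k|d_j|^2$ is predictable.

Let $\tau$ be the first $k$ at which $\mathbb E_k|g|>8$ or $V_k>8\|b\|^2$. Then $\mathbb P(\tau<\infty)\le1/4$. For $k\le\tau$ we have $|g_k|\le16$ and $V_k\le9\|b\|^2$. The recursion gives

$$\mathbb E_{k-1}|v_k|^2=|v_{k-1}|^2+|\lambda d_kv_{k-1}+g_k-g_{k-1}|^2\le e^{2|\lambda d_k|^2}|v_{k-1}|^2+2|g_k-g_{k-1}|^2.$$

So $e^{-2|\lambda|^2V_k}|v_k|^2-2\sum_{j=1}^k|g_j-g_{j-1}|^2$ is a supermartingale starting at $0$. Hence

$$\mathbb E|v_{k\wedge\tau}|^2\le2\cdot16^2\,e^{18|\lambda|^2\|b\|^2}.$$

By Doob's inequality, $\mathbb P(\sup_{k\le\tau}|v_k|>A-8)\le1/4$ for large $A$. This proves the claim.

Call the intervals of the claim the *successors* of $S$. Let $\mathcal S$ be the family generated from $J$ by repeatedly taking successors. Let $E_S$ be $S$ with its successors removed. The sets $E_S$, $S\in\mathcal S$, are disjoint, and $|E_S|\ge|S|/2$.

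If $K\in\mathcal D(S)$ is not strictly contained in a successor, then $|v_{S,K}|\le Cm_S|g|$. This follows from one step of the recursion, because $|g_K-g_{\widetilde K}|\le m_{\widetilde K}|g|$. If $J=S_0\supset\dots\supset S_n$ are the members of $\mathcal S$ containing $K$, then

$$f_K=v_{S_n,K}+\sum_{j=1}^nW_{S_j,K}\,v_{S_{j-1},S_j}.$$

Therefore

$$f^*\le C\sum_{S\in\mathcal S}m_S|g|\;G_S,\qquad G_S=\chi_S+\sum_{S'\text{ successor of }S}\chi_{S'}W^*_{S'}.$$

By Proposition 2.3, $R_q(\lambda)$ holds for some $q>p$, so $m_S(G_S^q)\le C$. The conjugate exponents satisfy $q'<p'$. For $\psi\ge0$, Hölder's inequality and the maximal theorem give

$$\int f^*\psi\le C\sum_{S\in\mathcal S}m_S|g|\,\big(m_S(\psi^{q'})\big)^{1/q'}|E_S|\le C\int Mg\,\big(M(\psi^{q'})\big)^{1/q'}\le C\|g\|_p\|\psi\|_{p'}.$$

Thus $f^*\in L^p$. $\square$

**Proof of Theorem 1.3:** The first assertion follows from Propositions 2.3 and 5.1. For $f\in L^p_o$ the function $\pi_bf$ is orthogonal to $h_J$, so $0\in\sigma_p(b)$.

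Suppose $\sigma_p(b)$ is disconnected. Apply $w\mapsto1/w$ to a nonempty, relatively open and closed piece that omits $0$. This gives a compact set $E$ with an open neighborhood $U$ such that $\theta_b\ge1/p$ on $E$ and $\theta_b<1/p$ on $U\setminus E$. Then $\theta_b$ attains its maximum over $U$ at a point of $E$. By the maximum principle, a whole component of $U$ lies in $E$. That component is both open and compact, which is impossible. $\square$

Consequently, for a compact set $\Sigma$ containing $0$,

$$\sigma_p(b)=\Sigma\iff\{\theta_b<1/p\}=\Omega(\Sigma).\tag{5.2}$$

**Proof of Theorem 1.4:** Clearly (b) implies (a). Taking $u=\theta_b-1/p$ shows that (a) implies (c).

Assume (c). The set $\Omega=\Omega(\Sigma)$ contains $0$ and lies in some disc $|\lambda|<R$. Choose $C>0$ with $C\log(3/2)\ge\max_{|\lambda|\le2R}u$. Replace $u$ by $\max\{u,C\log(|\lambda|/R)\}$ on $|\lambda|<2R$, and by $C\log(|\lambda|/R)$ elsewhere. Then replace it by its Poisson integral in a small closed disc about $0$ contained in $\Omega$. Both changes preserve subharmonicity and the set $\{u<0\}$.

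The Riesz measure $\nu$ of the new $u$ is nonzero and has compact support in $\mathbb C\setminus\{0\}$. Rescale $u$ so that $\nu$ is a probability measure. By the Riesz decomposition [R], $u$ differs from $\int\log|1-\lambda/\zeta|\,d\nu(\zeta)$ by an entire harmonic function. That function is $O(\log|\lambda|)$ at infinity, hence constant. With $\kappa=-u(0)>0$ we obtain

$$\Omega=\Big\{\lambda:\ \int\log|1-\lambda/\zeta|\,d\nu(\zeta)<\kappa\Big\}.$$

If $p\kappa\ge\log2$, then $(-1/\zeta,\,p\kappa)$ is a block of length one. Let $\mu$ be the image of $\nu$ under this assignment. Then $\phi_\mu=(u+\kappa)/(p\kappa)$, which is less than $1/p$ exactly on $\Omega$. Proposition 2.5 with $\mathcal M=\{\mu\}$, together with (5.2), gives (b).

If $\Sigma=-\Sigma$, start instead from $\max\{u(\lambda),u(-\lambda)\}$, so that $\nu$ is symmetric. Given any $p>1$, use $n$ entries $1/\zeta$ and $n$ entries $-1/\zeta$, with $H=2np\kappa$. By (2.4) with $t=0$, these are blocks once $2np\kappa\ge\log(2n+1)$, which holds for large $n$. Again $\phi_\mu=(u+\kappa)/(p\kappa)$. $\square$

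**Proof of Theorem 1.5:** Let $\Sigma=\{w:\operatorname{dist}(w,\Gamma)\le r\}$ and $\Omega=\Omega(\Sigma)$. Then $\Omega$ lies in the disc $D=\{|\lambda|<1/r\}$.

**Claim:** *There is a compact family $\mathcal Q$ of polynomials of bounded degree, all vanishing at $0$, such that for $\lambda\in D$,*

$$\max_{Q\in\mathcal Q}\operatorname{Re}Q(\lambda)<1\iff\lambda\in\Omega.\tag{5.3}$$

The compact set $Y=\{\lambda:|1-\lambda c|\ge r|\lambda|\text{ for all }c\in\Gamma\}$ contains $\Omega$. We use Runge's pole-pushing argument. Let $\mathcal A$ be the closure of the polynomials in $C(Y)$, and consider the set of $c\in\Gamma$ for which $(1-\lambda c)^{-1}\in\mathcal A$. It contains $0$. It is closed by continuity, and it is open in $\Gamma$ because the invertible elements of $\mathcal A$ form an open set. So it is all of $\Gamma$.

For $c\in\Gamma$ and $|w-c|=r$, consider

$$G(\lambda)=\frac{1-\lambda w}{1-\lambda c}=\frac{w(1-\lambda w)-c(1-\lambda w)^2(1-\lambda c)^{-1}}{w-c}.$$

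On $Y$ we have $|1-G|=r|\lambda|/|1-\lambda c|\le1$. Hence

$$\operatorname{Re}G\ge|G|^2/2\ge2\eta|1-\lambda w|^2\quad\text{on }Y,$$

with $\eta>0$ independent of $c$ and $w$.

Choose $\varepsilon>0$ with $\varepsilon|c|\le\eta r$ for all $c\in\Gamma$. By compactness there are polynomials $T_1,\dots,T_N$, with $T_i(0)=1$, such that each $(1-\lambda c)^{-1}$ is within $\varepsilon$ of some $T_i$ on $Y$. Let $\mathcal Q$ consist of all the polynomials

$$Q(\lambda)=1-\frac{w(1-\lambda w)-c(1-\lambda w)^2T_i(\lambda)}{w-c}$$

with $c\in\Gamma$, $|w-c|=r$, and $\sup_Y|T_i-(1-\lambda c)^{-1}|\le\varepsilon$. This family is compact. Its members satisfy $Q(0)=0$ and

$$\operatorname{Re}Q(\lambda)\le1-\eta|1-\lambda w|^2\quad\text{on }Y.$$

Since $w\in\Sigma$, the right side is less than $1$ on $\Omega$.

If instead $\lambda\in D\setminus\Omega$, then $w=1/\lambda$ lies in $\Sigma$ and $|w|>r$. As $\Gamma$ is connected and contains $0$, some $c\in\Gamma$ has $|w-c|=r$. A corresponding $Q$ has $Q(\lambda)=1$. This proves the claim.

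It remains to realize the functions $\operatorname{Re}Q/p$ by blocks. Let $\sigma$ be normalized arc length on $|z|=r$. For $Q=\sum_{k\ge1}q_k\lambda^k$ put

$$f_Q(z)=-2\operatorname{Re}\sum_kkq_k(-z)^{-k}.$$

Expanding the logarithm shows that for $\lambda\in D$,

$$\int\log|1\pm\lambda z|\,d\sigma(z)=0,\qquad\int\log|1+\lambda z|\,f_Q(z)\,d\sigma(z)=\operatorname{Re}Q(\lambda).\tag{5.4}$$

Fix $A>0$ with $|f_Q|\le A$ on the circle for all $Q\in\mathcal Q$. Choose an integer $j$ so large that

$$H:=\frac{pj}{2A}\ge1+\log(n+1),\qquad\text{where }n=2j^2+j.$$

For $z\in\mathbb C$ define two blocks of length $n$, both with this $H$:

- $\xi_z$ has $j^2+j$ entries $z$ and $j^2$ entries $-z$.
- $\xi'_z$ has $j^2$ entries $z$, $j^2$ entries $-z$, and $j$ zeros.

The first is a block by (2.4), because $t=j/n$ gives $n\,\ell(t,t)\le j^2/n\le1$. The second is a block by (2.4) with $t=0$, because appending zeros does not change the proportion of admissible sign vectors.

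Let $\mu_Q$ be the sum of the image of $\frac12(1+f_Q/A)\sigma$ under $z\mapsto\xi_z$ and the image of $\frac12(1-f_Q/A)\sigma$ under $z\mapsto\xi'_z$. It is a probability measure that depends continuously on $Q$. By (5.4),

$$\phi_{\mu_Q}(\lambda)=\frac1H\cdot\frac j{2A}\operatorname{Re}Q(\lambda)=\frac{\operatorname{Re}Q(\lambda)}p\qquad(\lambda\in D).$$

Finally let $\rho=\exp(H/(2pj^2))$, and let $\mu_*$ be the image of $\sigma$ under $z\mapsto\xi'_{\rho z}$. Then $\phi_{\mu_*}(\lambda)=2j^2H^{-1}\log^+(\rho r|\lambda|)$, which is less than $1/p$ exactly on $D$.

Apply Proposition 2.5 to $\mathcal M=\{\mu_*\}\cup\{\mu_Q:Q\in\mathcal Q\}$. By (5.3), $\{\theta_b<1/p\}=\Omega$. By (5.2), $\sigma_p(b)=\Sigma$. $\square$

*Remark* 5.2. Theorem 1.5 fails for $r=0$. By the sub-mean inequality on discs, the set $\{\theta_b\ge1/p\}$ has positive area if it is nonempty. So every spectrum other than $\{0\}$ has positive area.
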